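# The Attainable Accuracy in the Optimization of Noisy Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Methods for minimizing a function whose values and gradients contain bounded errors can only be guaranteed to reach a neighborhood of the solution. This paper determines, up to logarithmic factors, the smallest neighborhood that a deterministic algorithm can reach with polynomially many evaluations. It treats smooth nonconvex, smooth strongly convex and Lipschitz convex problems. In each class, deterministic algorithms amplify the function noise $\epsilon_f$ by the square of the factor that randomized algorithms achieve. For smooth functions of $n$ variables, the accuracy $\sqrt{nL\epsilon_f}$ of finite differences is essentially optimal among deterministic methods. For general convex functions, the attainable error is $n^2\epsilon_f$. It is reached by a new cutting plane method that moves uphill inside a trust region, and a variant reaches $n^{2+\delta}\epsilon_f$ in polynomial time for any fixed $\delta>0$. As a consequence, bounded noise creates an exponential gap between deterministic and randomized optimization, even on well-conditioned strongly convex problems.

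## 1 Introduction

Suppose that a smooth function and its gradient can be computed only with errors of size $\epsilon_f$ and $\epsilon_g$. Sun and Nocedal [1] showed that a trust region method with a relaxed ratio test then reaches points whose gradient norm is of order $\epsilon_g+\sqrt{\epsilon_f}$. Results of this kind describe one algorithm. They leave open how much of the final error is forced by the noise, and how much a better algorithm could remove.

The question matters most when derivatives must be recovered from function values, because the guarantees then deteriorate with the dimension $n$. If the gradient is $L$-Lipschitz, finite differences give $\epsilon_g\approx\sqrt{nL\epsilon_f}$. One might hope that interpolation models, direct search or a larger budget could avoid the factor $\sqrt n$. We prove that no deterministic method with a polynomial budget can do so, apart from a logarithmic factor.

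More generally, we find the best accuracy that polynomially many evaluations can guarantee in three standard classes. The table omits logarithmic factors. In it, $\kappa=L/\mu$ is the condition number, $G$ is the Lipschitz constant and $R$ bounds the distance to a minimizer.

| Class | Error | Deterministic | Randomized |
|---|---|---|---|
| Smooth | $\Vert\nabla f\Vert$ | $n^{1/2}\sqrt{L\epsilon_f}$ | $n^{1/4}\sqrt{L\epsilon_f}$ |
| Smooth, $\mu$-strongly convex | $f-f^*$ | $\min\{n\kappa,\,n^2\}\,\epsilon_f$ | $\min\{\sqrt{n\kappa},\,n\}\,\epsilon_f$ |
| Lipschitz convex | $f-f^*$ | $\min\{(nG^2R^2\epsilon_f)^{1/3},\,n^2\epsilon_f\}$ | $\min\{(\sqrt n\,GR\epsilon_f)^{1/2},\,n\epsilon_f\}$ |

If noisy gradients are also available, the entries in the three rows are replaced by their minimum with $\epsilon_g$, $\epsilon_g^2/\mu$ and $R\epsilon_g$, respectively. The deterministic column is the contribution of this paper. The two convex entries in the randomized column are known, and we derive the remaining one by standard techniques.

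The hardest part is an algorithm that attains $n^2\epsilon_f$ on nonsmooth, arbitrarily ill-conditioned convex functions. It searches for *larger* function values inside a carefully shaped trust region. Where the search stalls, the gradient of the penalty defining the region is close to a multiple of a subgradient of $f$, and this yields a cutting plane.

After a discussion of related work, Section 2 defines the problem classes and the basic algorithm. Section 3 proves the upper bounds and Section 4 the matching lower bounds. Section 5 closes with some remarks.

### 1.1 Literature Review

Convergence to a neighborhood under bounded noise has been established for line search methods [2] and trust region methods [1, 3]; see [4] for a recent survey. The errors of finite difference and randomized gradient estimates are compared in [5]. Derivative-free trust region methods are analyzed in [6], where finite difference models reach a gradient norm of order $\sqrt{n\epsilon_f}$.

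For randomized algorithms on convex problems, the tolerable noise is well understood. Lower bounds began with [7]. Belloni, Liang, Narayanan and Rakhlin [8] showed that simulated annealing reaches expected error $O(n\epsilon_f)$ with $\tilde O(n^{4.5})$ evaluations. Li and Risteski [9] identified the threshold $\epsilon_f\approx\max\{\epsilon^2/(\sqrt nGR),\epsilon/n\}$ for reaching accuracy $\epsilon$ on Lipschitz convex functions. Pasechnyuk-Vilensky, Pavlov, Takáč and Gasnikov [10] extended the lower bound to smooth and strongly convex classes. They also analyzed randomized methods that tolerate $\epsilon_f=\epsilon^2/(84\sqrt nGR)$ in the Lipschitz case and $\epsilon_f=\epsilon/(5\sqrt{n\kappa})$ in the smooth strongly convex case. The randomized threshold for second-order stationary points is found in [11].

The papers [9, 10] are the closest to ours. Their lower bounds apply to randomized algorithms, and so cannot detect the additional cost of determinism.

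Deterministic methods for convex minimization from function values go back to Nemirovski and Yudin [12]; see also [13, 14]. The methods of [12, 13] allow sufficiently small errors, but we know of no earlier determination of the optimal tolerance. For exact values, a nearly quadratic lower bound on the number of evaluations is proved in [15], and polynomial gaps between deterministic and randomized methods are studied in [16]. Exponential gaps are known for volume computation [17, 18], and exponential deterministic lower bounds are known for nonsmooth nonconvex optimization [19].

Our proofs use several existing ideas. Moving uphill to find a cut is in the spirit of the pyramid construction of [12] and of the sup-convolution of Lasry and Lions [20]. Our potential function is an entropy-regularized form of D-optimal design [21]. The polynomial-time variant uses moment relaxations [22] and online gradient ascent [23]. The lower bound combines the hidden direction of [9] and the Moreau smoothing of [10] with smooth convex interpolation, as in [24].

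## 2 Problem Statement and Algorithm

We wish to minimize $f:\mathbb R^n\to\mathbb R$, where $n\ge2$. An evaluation at $x$ returns $\tilde f(x)$ and $\tilde g(x)$, where $\tilde f$ and $\tilde g$ are arbitrary Borel functions such that

$$|\tilde f(x)-f(x)|\le\epsilon_f,\qquad \|\tilde g(x)-g(x)\|\le\epsilon_g. \tag{1}$$

Here $g(x)$ is the gradient, or some subgradient if $f$ is convex and nonsmooth. The norm is Euclidean and logarithms are natural. The case $\epsilon_g=\infty$ is derivative-free optimization.

Fix a target $\epsilon>0$ and let $f^*=\inf f$. With each of the following classes we associate a condition number $\kappa$ and a slope $s$.

- $\mathcal F_1$: the gradient is $L$-Lipschitz and $f(0)-f^*\le D$. The goal is $\|\nabla f(x)\|^2\le L\epsilon$. We set $\kappa=1$ and $s=\sqrt{L\epsilon}$.
- $\mathcal F_2$: in addition, $f$ is $\mu$-strongly convex. The goal is $f(x)-f^*\le\epsilon$. We set $\kappa=L/\mu$ and $s=\sqrt{\mu\epsilon}$.
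- $\mathcal F_3$: $f$ is convex and $G$-Lipschitz, with a minimizer of norm at most $R$. The goal is $f(x)-f^*\le\epsilon$. We set $\kappa=(GR/\epsilon)^2$, $s=\epsilon/R$ and $D=GR$.

An algorithm knows the class parameters, $\epsilon$ and the noise bounds. It chooses evaluation points adaptively and may output any point. It *solves* a class if it reaches the goal for every function in the class and every oracle satisfying (1). The next assumption excludes degenerate parameters.

**Assumption 1.** In $\mathcal F_1$ and $\mathcal F_2$, $D\ge1280\epsilon$. In $\mathcal F_2$ and $\mathcal F_3$, $\kappa\ge256$.

We will show that the largest tolerable $\epsilon_f$ for deterministic algorithms is about $\epsilon/A(n)$, where

$$A(m)=m\min\{\kappa,m\}. \tag{2}$$

The letters $c$ and $C$ denote positive absolute constants, which may differ between statements.

Our basic procedure works in affine coordinates in which the current center is the origin. Its trust region is a sublevel set of a penalty function.

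**Definition 2.** Let $\Lambda\ge1$. A convex differentiable function $\Psi:\mathbb R^n\to[0,\infty)$ with $\Psi(0)=0$ is *$\Lambda$-admissible* if the following two conditions hold.

1. The trust region $Q=\{x:\Psi(x)<1\}$ lies in the unit ball.
2. For each $x\in Q$ there is an orthonormal basis $d_1,\dots,d_n$ such that, with $a=\nabla\Psi(x)$,

$$(a^Td_i)^2\le\Lambda,\qquad \Psi(x+td_i)\le\Psi(x)+t\,a^Td_i+\Lambda t^2\quad\text{for }|t|\le\frac1{n\Lambda}. \tag{3}$$

Given such a penalty, define

$$h=\frac1{50n\Lambda},\qquad \tau=\Lambda h^2,\qquad w(x)=1-\Psi(x),\qquad \phi(x)=\tilde f(x)-\tilde f(0)+\frac\epsilon4 .$$

> **Algorithm 1: Trust Region Ascent**
>
> 1. Set $x=0$.
> 2. Take the basis in (3) at $x$. For each of the $2n$ trial points $y=x\pm h\,w(x)\,d_i$, compute the ratio $\rho(y)=\dfrac{\phi(y)\,w(y)}{\phi(x)\,w(x)}$.
> 3. If $\rho(y)>1+\tau$ for some trial point, set $x\leftarrow y$ and go to step 2.
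> 4. Otherwise return $x$ and $a=\nabla\Psi(x)$.

The algorithm does not form difference quotients. The normal $a$ of the cutting plane is computed from the penalty, which is known exactly.

## 3 Global Convergence Analysis

We first show that Algorithm 1 returns a valid cut for any admissible penalty. We then construct a penalty for which every such cut makes progress. Sections 3.4 and 3.5 treat running time and well-conditioned problems.

### 3.1 Properties of the Ratio Test

**Lemma 3 (Ascent Produces a Cut).** *Let $\Psi$ be $\Lambda$-admissible, let $f$ be convex on a convex set $K\supset Q$, and let $f-f(0)\le V$ on $Q$. Suppose that*

$$\epsilon_f\le\frac{\tau\epsilon}8=\frac{\epsilon}{20000\,n^2\Lambda}. \tag{4}$$

*Then Algorithm 1 stops after $O(n^3\Lambda\log(2+V/\epsilon))$ evaluations, all of them in $Q$. Its output satisfies $a^Tx\ge0$ and*

$$a^Tz<2a^Tx\quad\text{for all }z\in K\text{ with }\|z\|\le3\sqrt n\text{ and }f(z)\le f(0)-\epsilon/2. \tag{5}$$

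*Proof.* Let $x\in Q$, and write $w=w(x)\in(0,1]$ and $a=\nabla\Psi(x)$. Consider a trial point $y=x+hwd$ with $d=\pm d_i$. By (3),

$$w(y)\ge w(1-u),\qquad\text{where } u=h\,a^Td+\tau\ \text{ and }\ |u|\le\sqrt\tau+\tau\le2\sqrt\tau\le\tfrac12 .$$

Hence all trial points lie in $Q$. The product $\phi w$ starts at $\epsilon/4$, grows by a factor of more than $1+\tau$ at each move, and never exceeds $V+\epsilon/2$. This gives the bound on the number of evaluations. It also shows that $\phi(x)\ge\epsilon/4$ at every iterate, so that $2\epsilon_f\le\tau\phi(x)$.

At termination, every trial point satisfies

$$\frac{\phi(y)}{\phi(x)}\le\frac{1+\tau}{1-u}\le1+u+2u^2+2\tau\le1+h\,a^Td+11\tau .$$

Since $Q$ is open, $f$ has a subgradient $g$ at $x$, and

$$hw\,g^Td\le f(y)-f(x)\le\phi(y)-\phi(x)+2\epsilon_f\le\phi(x)\,(h\,a^Td+12\tau).$$

Put $\bar g=wg/\phi(x)$. Applying the last inequality to all $2n$ directions gives

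$$\|\bar g-a\|\le\frac{12\tau\sqrt n}{h}=\frac{12}{50\sqrt n}.$$

Now let $z$ be as in (5). Then $\|z-x\|\le4\sqrt n$ and

$$g^T(z-x)\le f(z)-f(x)\le\tilde f(0)-\tilde f(x)+2\epsilon_f-\epsilon/2\le-\phi(x).$$

Therefore $\bar g^T(z-x)\le-w$, and

$$a^T(z-x)\le-w+\tfrac{48}{50}<\Psi(x).$$

Convexity and $\Psi(0)=0$ give $0\le\Psi(x)\le a^Tx$, which completes the proof. ∎

The halfspace in (5) may leave the center well inside, and it may remove only an exponentially small fraction of the volume. We therefore need a different measure of progress.

### 3.2 The Shape of the Trust Region

For a convex body $P$, define

$$\Phi(P)=\min_{\bar x\in\mathbb R^n,\ M\succ0}\Big\{\log\int_P e^{(z-\bar x)^TM(z-\bar x)}\,dz-\log\det M\Big\}. \tag{6}$$

The exponent is positive, so distant parts of $P$ receive extra weight. Given a minimizer $(\bar x,M)$, we call $\bar x$ the *center* of $P$ and call $M^{1/2}(z-\bar x)$ the *normalized coordinates*. We let $\nu$ be the probability measure on $P$ whose density is proportional to the integrand.

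**Lemma 4 (Properties of the Potential).** *The minimum in (6) is attained. In normalized coordinates,*

$$\mathbb E_\nu z=0,\qquad \mathbb E_\nu zz^T=I,\qquad \|z\|^2\le6n\ \text{ for all }z\in P. \tag{7}$$

*For every convex body $P'\subset P$, every $y\in\mathbb R^n$ and every $t>0$,*

$$\Phi(P')\le\Phi(P)+\log\nu(P'),\qquad \Phi(y+tP)=\Phi(P)+3n\log t. \tag{8}$$

*Proof.* Let $z_P$ and $\Sigma$ be the mean and covariance of the uniform measure on $P$. By Jensen's inequality, the expression in braces is at least

$$\log\operatorname{vol}P+\operatorname{tr}(M\Sigma)-\log\det M+(\bar x-z_P)^TM(\bar x-z_P).$$

Its sublevel sets are therefore compact, and the minimum is attained. Setting the derivatives to zero shows that $\nu$ has mean $\bar x$ and covariance $M^{-1}$.

Now use normalized coordinates, and let $Z=\int_Pe^{\|z\|^2}dz$. Jensen's inequality gives

$$\operatorname{vol}(P)/Z=\mathbb E_\nu e^{-\|z\|^2}\ge e^{-n}.$$

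Let $z_0$ be a point of $P$ of largest norm $r$. The set $\frac78z_0+\frac18P$ lies in $P$, and all its points have norm at least $3r/4$. Hence $Z\ge8^{-n}\operatorname{vol}(P)\,e^{9r^2/16}$. The two bounds on $Z$ give $r^2\le\frac{16}9(1+\log8)\,n\le6n$.

The first relation in (8) follows by using the pair $(\bar x,M)$ for $P'$. The second follows from the substitution $(\bar x,M)\mapsto(y+t\bar x,M/t^2)$. ∎

In normalized coordinates, we choose the penalty

$$\Psi(x)=\frac1\lambda\log\mathbb E_\nu\cosh(16\lambda\,z^Tx),\qquad \lambda=\log(12n). \tag{9}$$

We will use the fact that every symmetric matrix has constant diagonal in some orthonormal basis. Such a basis is obtained by at most $n-1$ plane rotations. Each rotation mixes a diagonal entry above the mean with one below it, until one of the two equals the mean.

**Lemma 5 (Every Cut Removes Mass).** *The penalty (9) is $\Lambda$-admissible with $\Lambda=1536\lambda$, and $Q\subset P$. Moreover, for every $x\in Q$ and $a\ne0$,*

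$$\nu\{z:a^Tz>2a^Tx\}\ge\frac1{24n}. \tag{10}$$

*Proof.* Let $\omega(a)=\mathbb E_\nu|a^Tz|$. By (7),

$$\|a\|^2=\mathbb E_\nu(a^Tz)^2\le\sqrt{6n}\,\|a\|\,\omega(a),$$

and so $|a^Tz|\le6n\,\omega(a)$ on $P$. Let $\nu_a$ be the probability measure with density $|a^Tz|/\omega(a)$ with respect to $\nu$. For $x\in Q$, Jensen's inequality gives

$$\exp\big(16\lambda\,\mathbb E_{\nu_a}|z^Tx|\big)\le12n\,\mathbb E_\nu\cosh(16\lambda z^Tx)\le e^{2\lambda}.$$

Consequently,

$$a^Tx=\mathbb E_\nu\big[(a^Tz)(z^Tx)\big]\le\omega(a)\,\mathbb E_{\nu_a}|z^Tx|\le\omega(a)/8. \tag{11}$$

Since $\omega(a)\le\|a\|$, this shows that $\|x\|\le1/8$. Since $\nu$ has mean zero, $\omega(a)/2=\mathbb E_\nu(a^Tz)_+\le\max_{z\in P}a^Tz$. As (11) holds for every $a$, it follows that $x\in P$. We also have

$$\frac{\omega(a)}2=\mathbb E_\nu(a^Tz)_+\le\frac{\omega(a)}4+6n\,\omega(a)\;\nu\Big\{a^Tz>\frac{\omega(a)}4\Big\}.$$

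Together with (11), this proves (10).

It remains to check (3). Let $\bar\nu$ be the average of $\nu$ and its reflection through the origin. Then $\lambda\Psi(x)=\log\mathbb E_{\bar\nu}e^{16\lambda z^Tx}$, which is convex. Let $\mathbb E_x$ denote expectation under the probability measure proportional to $e^{16\lambda z^Tx}\bar\nu(dz)$.

The matrix $\mathbb E_xzz^T$ has trace at most $6n$, so there is an orthonormal basis with $\mathbb E_x(z^Td_i)^2\le6$ for all $i$. Since $\nabla\Psi(x)=16\,\mathbb E_xz$, we obtain $(\nabla\Psi(x)^Td_i)^2\le1536$.

If $|t|\le1/(n\Lambda)$, then $|16\lambda t\,z^Td_i|\le1$. Using $e^v\le1+v+v^2$ for $|v|\le1$, we conclude that

$$\Psi(x+td_i)-\Psi(x)=\frac1\lambda\log\mathbb E_xe^{16\lambda t\,z^Td_i}\le t\,\nabla\Psi(x)^Td_i+1536\lambda t^2 .\qquad∎$$

### 3.3 Global Convergence Theorem

We can now state the complete method. It applies to any convex body $K$. It needs only a number $V\ge\epsilon$ that bounds $\max_Kf-\min_Kf$.

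> **Algorithm 2: Noise-Tolerant Cutting Plane Method**
>
> 1. Set $P_0=K$ and $T=\lceil72n^2\log(4V/\epsilon)\rceil+1$.
> 2. For $k=0,\dots,T-1$:
>    - Compute the center $\bar x_k$ of $P_k$ and pass to normalized coordinates.
>    - Run Algorithm 1 with the penalty (9) to obtain $x$ and $a$.
>    - If $a=0$, leave the loop. Otherwise set $P_{k+1}=P_k\cap\{z:a^Tz\le2a^Tx\}$.
> 3. Return the center with the smallest value of $\tilde f$.

**Theorem 6 (Accuracy $n^2\epsilon_f$ for Convex Functions).** *Let $f$ be continuous and convex on $K$, and suppose that*

$$\epsilon_f\le\frac{c\,\epsilon}{n^2\log n}.$$

*Then Algorithm 2 returns a point $\hat x$ with $f(\hat x)\le\min_Kf+\epsilon$. It uses $O(n^5\log n\,\log^2(4V/\epsilon))$ function values, all at points of $K$.*

*Proof.* For small $c$, condition (4) holds with $\Lambda=1536\log(12n)$. Each cut retains the center, which is an interior point, so each $P_k$ is a convex body. Let $x^*$ minimize $f$ on $K$, and put

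$$S=x^*+\frac{\epsilon}{4V}(K-x^*).$$

By convexity, $f\le f(x^*)+\epsilon/4$ on $S$.

Suppose that every center generated satisfies $f(\bar x_k)>f(x^*)+3\epsilon/4$. If $S\subset P_k$, then by (7) the inequality (5) applies to every point of $S$. Hence $a\ne0$ and $S\subset P_{k+1}$. Thus all $T$ iterations are performed and $S\subset P_T$. By (8) and (10),

$$\Phi(K)-3n\log\frac{4V}\epsilon=\Phi(S)\le\Phi(P_T)\le\Phi(K)-\frac T{24n}.$$

This contradicts the choice of $T$.

Some center therefore has error at most $3\epsilon/4$, and the output has error at most $3\epsilon/4+2\epsilon_f\le\epsilon$. The claims about evaluations follow from Lemmas 3 and 5. ∎

The admissible noise depends neither on the shape of $K$ nor on any Lipschitz constant. Taking $K$ to be a ball, the theorem covers $\mathcal F_3$ with radius $R$ and $V=2GR$. It covers $\mathcal F_2$ with radius $\sqrt{2D/\mu}$ and $V=4\kappa D$.

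### 3.4 A Polynomial-Time Variant

Like the center of gravity method, Algorithm 2 requires integrals over convex bodies. We now remove them at an arbitrarily small cost in the exponent. In this subsection $f\in\mathcal F_3$, and time is measured in operations on real numbers, including square roots.

Fix an even integer $p\ge4$. Let $\mathcal Y$ be the set of linear functionals $Y$ on polynomials in $z$ of degree at most $p$ such that

$$Y[1]=1,\qquad Y[\sigma^2]\ge0,\qquad Y[(n-\|z\|^2)\sigma^2]\ge0$$

for all polynomials $\sigma$ for which these expressions are defined. We identify $Y$ with its vector of values on the monomials. The set $\mathcal Y$ is convex, and it contains the evaluation functional $Y_z$ of each point with $\|z\|^2\le n$.

The constraints bound $Y$ on the square of each monomial by $n^{p/2}$. By Cauchy–Schwarz, $\mathcal Y$ has diameter $n^{O(p)}$. Within the hyperplane $Y[1]=1$, it contains a ball of radius $n^{-O(p)}$ around the moment vector of the uniform measure on $[-\frac12,\frac12]^n$. Since the constraints are explicit semidefinite conditions, the ellipsoid method [13] finds a point of $\mathcal Y$ within $n^{-O(p)}$ of each projection needed below in time $n^{O(p)}$.

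For $Y\in\mathcal Y$, define

$$\Psi_Y(x)=\|x\|^2+Y[(\beta z^Tx)^p],\qquad \beta=4(12n)^{1/p}.$$

**Lemma 7 (Polynomial Penalties).** *The function $\Psi_Y$ is $\Lambda$-admissible with $\Lambda=2^{p+2}\beta^2$.*

*Proof.* For a unit vector $d$, write $U=\beta z^Tx$ and $W=\beta z^Td$. We have $Y[U^p]\ge0$ and $Y[U^{p-2}W^2]\ge0$. Hence $Q$ lies in the unit ball and $\Psi_Y$ is convex.

Let $x\in Q$. A nonnegative univariate polynomial is a sum of squares, so $Y[U^{p-2}]\le1+Y[U^p]\le2$. The matrix $Y[(1+U^{p-2})zz^T]$ therefore has trace at most $3n$. For each vector $d$ of a basis that makes its diagonal constant,

$$Y[W^2]+Y[U^{p-2}W^2]\le3\beta^2 .$$

By Cauchy–Schwarz, $Y[U^{p-1}W]^2\le Y[U^p]\,Y[U^{p-2}W^2]\le3\beta^2$. Thus

$$(\nabla\Psi_Y(x)^Td)^2\le(2+\sqrt3\,p\beta)^2\le4p^2\beta^2\le\Lambda .$$

The binary form $u^p+pu^{p-1}v+2^p(u^{p-2}v^2+v^p)-(u+v)^p$ is nonnegative, and hence is a sum of squares. Substituting $u=U$ and $v=tW$ gives

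$$\Psi_Y(x+td)\le\Psi_Y(x)+t\,\nabla\Psi_Y(x)^Td+t^2+2^p\big(t^2Y[U^{p-2}W^2]+t^pY[W^p]\big).$$

Finally, $\beta^2n-W^2$ equals $\beta^2(n-\|z\|^2)$ plus a sum of squares, so $Y[W^p]\le(\beta^2n)^{p/2-1}Y[W^2]$. For $|t|\le1/(n\Lambda)$, this gives $t^pY[W^p]\le t^2Y[W^2]$, and (3) follows. ∎

A single cut may be too shallow to shrink an ellipsoid. The next lemma combines many cuts into a quadratic inequality that does shrink it.

**Lemma 8 (Reduction of the Ellipsoid).** *Assume (4) with $\Lambda$ as in Lemma 7. Let $E=\{z:\|z\|^2\le n\}$ and $S=\{z\in E:f(z)\le f(0)-\epsilon/2\}$. With $n^{O(p)}$ calls to Algorithm 1 and $n^{O(p)}$ further operations, one can either certify that $S$ is empty or find an ellipsoid $E'\supset S$ with*

$$\operatorname{vol}E'\le e^{-1/(3200n)}\operatorname{vol}E .$$

*Moreover, $E'$ lies in a translate of $2E$.*

*Proof.* We first construct a quadratic $\pi(z)=\alpha+u^Tz-z^THz$, with $H$ symmetric, such that

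$$\pi\ge0\text{ on }S,\qquad \operatorname{tr}H-\alpha=\tfrac12,\qquad 0\le\alpha\le\tfrac32,\qquad \|u\|\le6\sqrt n,\qquad \|H\|_F\le8\sqrt n. \tag{12}$$

Start with any $Y_1\in\mathcal Y$. In round $j$, run Algorithm 1 with $\Psi_{Y_j}$ to obtain $x_j$ and $a_j$. If $a_j=0$, then $S$ is empty by (5). Otherwise scale $a_j$ to unit length and put $b_j=2a_j^Tx_j$.

**Case 1: some round has $b_j\le1/(2\sqrt n)$.** Then (12) holds for

$$\pi(z)=\Big(\frac1{2\sqrt n}-a_j^Tz\Big)\big(\sqrt n+a_j^Tz\big).$$

**Case 2: every round has $b_j>1/(2\sqrt n)$.** Define

$$\pi_j(z)=\Big(1-\frac{a_j^Tz}{b_j}\Big)\big(1+4x_j^Tz\big).$$

This quadratic has $\alpha=1$ and $\operatorname{tr}H=2$, and it obeys the two norm bounds in (12). On $S$, its first factor lies in $[0,3n]$. Since $1+t\ge-t^p$ for all real $t$,

$$\pi_j(z)\ge-3n(4x_j^Tz)^p=-\tfrac14(\beta x_j^Tz)^p\qquad\text{for }z\in S. \tag{13}$$

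We choose the functionals $Y_j$ so that the right side is small on average. Let $r_j$ be the coefficient vector of the polynomial $(\beta x_j^Tz)^p$. Then $\langle Y_z,r_j\rangle=(\beta x_j^Tz)^p$, and $\langle Y_j,r_j\rangle<1$ because $x_j$ lies in the trust region.

Let $\Gamma=n^{O(p)}$ be a bound on the diameter of $\mathcal Y$ and on $(\beta\sqrt n)^p$, so that $\|r_j\|\le\Gamma$. Take $Y_{j+1}\in\mathcal Y$ within distance $1/(4\Gamma^3)$ of the projection of $Y_j+r_j/\Gamma^2$ onto $\mathcal Y$. For every $z\in E$,

$$\|Y_{j+1}-Y_z\|^2\le\|Y_j-Y_z\|^2-\frac2{\Gamma^2}\langle Y_z-Y_j,r_j\rangle+\frac3{2\Gamma^2}.$$

Summing over $J=\lceil2\Gamma^4\rceil$ rounds gives $\frac1J\sum_j(\beta x_j^Tz)^p\le2$. By (13), the quadratic $\pi=\frac12+\frac1J\sum_j\pi_j$ satisfies (12).

In either case, let $\eta=1/(400n)$ and

$$E'=\{z:\|z\|^2-\eta\,\pi(z)\le n\}.$$

This set contains $S$. Since $\|\eta H\|\le1/50$, completing the square shows that $E'$ is an ellipsoid with matrix $I+\eta H$ and squared radius at most $n+\eta\alpha+\eta^2\|u\|^2/2$. In particular, it lies in a translate of $2E$. Using $\log\det(I+\eta H)\ge\eta\operatorname{tr}H-\eta^2\|H\|_F^2$, we obtain

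$$2\log\frac{\operatorname{vol}E'}{\operatorname{vol}E}\le-\frac\eta2+82n\eta^2\le-\frac\eta4 .\qquad∎$$

**Theorem 9 (Polynomial Time).** *For every fixed $\delta>0$ there is a constant $c_\delta>0$ with the following property. If $\epsilon_f\le c_\delta\,\epsilon/n^{2+\delta}$, then a deterministic algorithm solves $\mathcal F_3$ from function values in time polynomial in $n$ and $\log(GR/\epsilon)$.*

*Proof.* Choose an even $p\ge\max\{4,2/\delta\}$. Then $\Lambda=O(2^pn^{2/p})$, so (4) holds for small $c_\delta$. Start from the ball of radius $2R$. Apply Lemma 8 repeatedly, each time in coordinates in which the current ellipsoid is $E$.

As long as every center has error greater than $3\epsilon/4$, the ellipsoids contain the ball of radius $\epsilon/(4G)$ around a minimizer. Comparing volumes, this can last for only $O(n^2\log(GR/\epsilon))$ iterations. After that many iterations, or once $S$ is certified to be empty, we return the center with the smallest $\tilde f$.

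The diameter at most doubles in each iteration. The quantity $\log(2+V/\epsilon)$ in Lemma 3 therefore remains polynomially bounded. ∎

### 3.5 Well-Conditioned Problems

When $\kappa<n$, gradient methods tolerate more noise than Theorem 6 allows. We record their standard behavior first.

**Lemma 10 (Gradient Methods with Errors).** *Suppose that at any $x$ we can compute a vector $\hat g$ with $\|\hat g-g\|\le s/8$. Here $g=\nabla f(x)$ in $\mathcal F_1$ and $\mathcal F_2$. In $\mathcal F_3$, $g$ is any vector with*

$$\|g\|\le G,\qquad f(z)\ge f(x)+g^T(z-x)-\epsilon/4\quad\text{for all }z. \tag{14}$$

*Then the three classes are solved with $O(D/\epsilon)$, $O(\kappa\log(D/\epsilon))$ and $O(\kappa)$ such vectors, respectively.*

*Proof.* In the smooth classes, the iteration $x_{k+1}=x_k-\hat g_k/L$, started at $x_0=0$, satisfies

$$f(x_{k+1})\le f(x_k)-\frac{\|g_k\|^2}{2L}+\frac{\|\hat g_k-g_k\|^2}{2L}. \tag{15}$$

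In $\mathcal F_1$, summing over $\lceil16D/\epsilon\rceil$ steps gives $\min_k\|g_k\|\le s/2$. The iterate with the smallest $\|\hat g_k\|$ then has gradient norm at most $s$.

In $\mathcal F_2$, the inequality $\|g_k\|^2\ge2\mu(f(x_k)-f^*)$ gives $f(x_T)-f^*\le(1-1/\kappa)^TD+\epsilon/128$.

In $\mathcal F_3$, take $T$ projected subgradient steps on the ball of radius $R$, with steplength $R/(2G\sqrt T)$. The average iterate has error at most $2GR/\sqrt T+2R\,s/8+\epsilon/4$. This is at most $\epsilon$ once $T\ge16\kappa$. ∎

**Theorem 11 (Accuracy for Small $\kappa$).**

*(a) If $\epsilon_g\le s/8$ or $\epsilon_f\le c\,\epsilon/(n\kappa)$, then each of the three classes is solved deterministically with a number of evaluations polynomial in $n$, $\kappa$ and $D/\epsilon$.*

*(b) If $\epsilon_f\le c\,\epsilon/\sqrt n$, then a randomized algorithm solves $\mathcal F_1$ with probability at least $0.9$, using $O(nD/\epsilon)$ function values.*

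*Proof.* (a) If $\epsilon_g\le s/8$, Lemma 10 applies directly. Otherwise let $\bar\epsilon=c\,\epsilon/(n\kappa)\ge\epsilon_f$. In the smooth classes, central differences with interval $t=\sqrt{2\bar\epsilon/L}$ have error at most

$$\sqrt n\,(Lt/2+\bar\epsilon/t)=\sqrt{2nL\bar\epsilon}=\sqrt{2c}\,s .$$

In $\mathcal F_3$ we again move uphill. Let $\sigma=16G^2/\epsilon$ and $t=\sqrt{6\bar\epsilon/\sigma}$. Starting from $y=x$, take coordinate steps $\pm te_i$ as long as one of them raises $\tilde f(y)-\frac\sigma2\|y-x\|^2$ by more than $\bar\epsilon$. The total increase is at most $G^2/(2\sigma)+2\bar\epsilon$, so there are $O(n\kappa)$ steps.

At the final point, put $\hat g=\sigma(y-x)$. Every subgradient $g$ at $y$ satisfies

$$\pm tg_i\le f(y\pm te_i)-f(y)\le\pm t\hat g_i+\sigma t^2/2+3\bar\epsilon .$$

Hence $\|g-\hat g\|\le\sqrt{6n\sigma\bar\epsilon}=\sqrt{96c}\,s$, which is at most $s/8$ for small $c$. It follows that $\|y-x\|\le2G/\sigma$. Thus $2G\|y-x\|\le\epsilon/4$, which implies (14). Lemma 10 now applies.

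(b) Let $\bar\epsilon=c\,\epsilon/\sqrt n$. At each iterate, use central differences with interval $t$ along a fresh, uniformly random orthonormal basis. As in the analysis of two-point estimators [25], concentration on the sphere controls the truncation error. The function

$$r(d)=\frac{f(x+td)-f(x-td)}{2t}-\nabla f(x)^Td$$

is odd, and its gradient has norm at most $Lt$ on the unit sphere. The Poincaré inequality on the sphere gives $\mathbb E\,r(d)^2\le L^2t^2/(n-1)$. With $t^2=\sqrt n\,\bar\epsilon/L$,

$$\mathbb E\|\hat g-\nabla f(x)\|^2\le4L^2t^2+2n\bar\epsilon^2/t^2=6cL\epsilon .$$

Take $c\le1/120$ and $T=\lceil40D/\epsilon\rceil$. By (15), a uniformly chosen iterate among the first $T$ has $\mathbb E\|\nabla f\|^2\le L\epsilon/10$. Markov's inequality completes the proof. ∎

## 4 Failure of Deterministic Algorithms

We now show that these bounds cannot be substantially improved. The adversary answers according to a fixed radial function, and afterwards tilts that function in a direction $v$.

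Against a randomized algorithm, $v$ can only be assumed nearly orthogonal to the points evaluated, and the tilt must be hidden on an entire cone. Against a deterministic algorithm, the points are known in advance, and $v$ can be made nearly orthogonal to all their *differences*. Curvature then absorbs the tilt between any two points. This squares the error needed to hide it.

### 4.1 Hiding a Slope

Define

$$q(x)=\max_{\|a\|\le4}\Big\{a^Tx-\tfrac12\|a\|^2\Big\},\qquad \mathcal C_v=\{x:|v^Tx|\le\theta\|x\|\}.$$

The function $q$ is convex and nonnegative. Its gradient $a_x=\nabla q(x)$ is the projection of $x$ onto the ball of radius $4$.

**Lemma 12 (Hidden Slope).** *Let $0<\gamma\le1$ and $0<\theta\le\gamma/4$. Let $v$ be a unit vector, and let $0\in X\subset\mathcal C_v$. There is a convex, $4$-Lipschitz function $F$ with $8$-Lipschitz gradient such that $\min F=F(v/\gamma)=-3/4$ and, for all $y\in X$,*

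$$0\le F(y)-q(y)\le7\gamma\theta,\qquad \|\nabla F(y)-\nabla q(y)\|\le7\gamma .$$

*If in addition $X-X\subset\mathcal C_v$, then $F(y)-q(y)\le(\gamma\theta)^2$ for all $y\in X$.*

*Proof.* For $x\in X$, define

$$\chi_x=\gamma\min\{1,(3-\|a_x\|)_+\},\qquad g_x=a_x-\chi_xv,\qquad \ell_x(z)=q(x)+g_x^T(z-x)+\frac{\|g_x\|^2}{16}.$$

If $\chi_x\ne0$, then $\|x\|<3$ and $a_x=x$. Hence $\|g_x\|\le4$ for every $x$. Set

$$\ell(z)=\max\Big\{-\frac34,\ \sup_{x\in X}\ell_x(z)\Big\},\qquad F(y)=\min_z\big\{\ell(z)+4\|y-z\|^2\big\}.$$

*The minimum.* Let $t=\|a_x\|$, so that $|v^Ta_x|\le\theta t$. Then

$$\ell_x(v/\gamma)=-\frac{7t^2}{16}+\Big(\frac1\gamma+\frac{7\chi_x}8\Big)v^Ta_x-\frac{\chi_x}\gamma+\frac{\chi_x^2}{16}\le-\frac{7t^2}{16}+\frac t2-\frac{\chi_x}\gamma+\frac{\chi_x^2}{16}.$$

If $t\le2$, then $\chi_x=\gamma$, and the right side is at most $\frac17-1+\frac1{16}<-\frac34$. If $t\ge2$, the first two terms sum to at most $-\frac34$ and the last two to at most $0$.

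Thus $\ell$ is finite, convex and $4$-Lipschitz, with minimum $-3/4$ at $v/\gamma$. Its Moreau envelope $F$ has the same properties and an $8$-Lipschitz gradient.

*The values on $X$.* Fix $y\in X$. Replacing $\ell$ by $\ell_y$ in the definition of $F$ gives

$$F(y')\ge q(y)+g_y^T(y'-y)\quad\text{for all }y'. \tag{16}$$

In particular, $F(y)\ge q(y)$.

For the upper bound, take $z=y-g_y/8$, so that $F(y)\le\ell(z)+\|g_y\|^2/16$. The constant piece of $\ell$ contributes at most $-\frac34+\frac18(\|a_y\|^2+1)\le q(y)$.

For the other pieces, let $B=q(y)-q(x)-a_x^T(y-x)$. Since $q$ is convex with $1$-Lipschitz gradient, $B\ge\frac12\|a_x-a_y\|^2$. Also $\|g_x-g_y\|\le2\|a_x-a_y\|$. Therefore

$$\ell_x(z)+\frac{\|g_y\|^2}{16}=q(y)-B-\chi_xv^T(y-x)+\frac{\|g_x-g_y\|^2}{16}\le q(y)-\frac B2-\chi_xv^T(y-x). \tag{17}$$

If $\chi_x=0$ or $x=y$, this is at most $q(y)$. Otherwise, use $a=x+2\gamma\theta(y-x)/\|y-x\|$ in the definition of $q(y)$. This gives $B\ge2\gamma\theta\|y-x\|-2(\gamma\theta)^2$, so (17) is at most

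$$q(y)+(\gamma\theta)^2+\gamma\big(|v^T(y-x)|-\theta\|y-x\|\big).$$

If $y-x\in\mathcal C_v$, the last term is nonpositive. In general it is at most $2\gamma\theta\|x\|\le6\gamma\theta$. This proves both bounds on $F(y)-q(y)$.

*The gradients on $X$.* By (16), the function $y'\mapsto F(y')-g_y^Ty'$ is within $7\gamma\theta\le7\gamma^2/4$ of its infimum at $y$. Its gradient is $8$-Lipschitz, so $\|\nabla F(y)-g_y\|^2\le28\gamma^2$. Since $\|g_y-a_y\|\le\gamma$, the gradient bound follows. ∎

### 4.2 The Noise Threshold

**Theorem 13 (Lower Bounds).** *Consider any of the three classes under Assumption 1. Let $N$ be such that $m=n/\log(N+2)\ge256$, and suppose that $\epsilon_g\ge28s$.*

*(a) If $\epsilon_f\ge C\epsilon/A(m)$, then no deterministic algorithm solves the class with $N$ evaluations.*

*(b) If $\epsilon_f\ge C\epsilon/\sqrt{A(m)}$, then every randomized algorithm with $N$ evaluations succeeds with probability at most $1/32$ on some instance.*

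*Proof.* Consider first $\mathcal F_2$ and $\mathcal F_3$. In $\mathcal F_2$ put $R=\sqrt{\epsilon/\mu}$, and in $\mathcal F_3$ put $\mu=0$. In both cases $s=\epsilon/R$. Set

$$\theta=\frac4{\sqrt m},\qquad \gamma=\frac{16}{\sqrt{\min\{\kappa,m\}}},\qquad\text{so that}\qquad \gamma\theta=\frac{64}{\sqrt{A(m)}} .$$

For $F$ as in Lemma 12, define

$$f(x)=4\epsilon F\Big(\frac x{\gamma R}\Big)+\frac\mu2\|x\|^2,\qquad f_0(x)=4\epsilon\,q\Big(\frac x{\gamma R}\Big)+\frac\mu2\|x\|^2 .$$

In $\mathcal F_3$, the function $f$ has the minimizer $Rv$ and Lipschitz constant at most $16\epsilon/(\gamma R)\le G$. In $\mathcal F_2$, it is $\mu$-strongly convex, its gradient has Lipschitz constant at most $32\mu/\gamma^2+\mu\le L$, and $f(0)-f^*\le10\epsilon$. Thus $f$ belongs to the class.

We have $f(Rv)\le-5\epsilon/2$, while $f\ge0$ on the set $\gamma RX$. No point of this set reaches the goal. On the same set, $\|\nabla f-\nabla f_0\|\le28s$.

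Run the algorithm with the answers $(f_0,\nabla f_0)$, which do not depend on $v$. Let $X_0$ consist of the origin, the evaluation points and the output, all divided by $\gamma R$. If $v$ is uniform on the unit sphere, a fixed vector lies outside $\mathcal C_v$ with probability at most

$$2e^{-n\theta^2/2}=2(N+2)^{-8};$$

see [26, Lemma 2.2]. By a union bound, $X_0-X_0\subset\mathcal C_v$ with probability at least $31/32$.

(a) Fix such a $v$ and apply Lemma 12 with $X=X_0$. Let the oracle return $(f_0,\nabla f_0)$ on $\gamma RX$ and exact values elsewhere. Its function error is at most $4\epsilon(\gamma\theta)^2=2^{14}\epsilon/A(m)$, so it satisfies (1). With this oracle the algorithm repeats the same run, and it fails.

(b) By Fubini's theorem, there is a $v$ for which $X_0\subset\mathcal C_v$ with probability at least $31/32$ over the algorithm's random choices. Apply Lemma 12 with $X=\mathcal C_v$ and define the oracle in the same way. Its function error is at most $28\epsilon\gamma\theta=1792\,\epsilon/\sqrt{A(m)}$. The algorithm fails whenever $X_0\subset\mathcal C_v$.

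For $\mathcal F_1$, use the construction for $\mathcal F_2$ with $\mu=L/256$ and with $128\epsilon$ in place of $\epsilon$. Then $f(0)-f^*\le1280\epsilon\le D$, and the errors are within the stated bounds. Every point with $f(x)-f^*>128\epsilon$ satisfies $\|\nabla f(x)\|^2\ge2\mu(f(x)-f^*)>L\epsilon$. ∎

For the convex classes, part (b) recovers the lower bounds of [9, 10]. We include it to show that one construction produces both thresholds. Combining part (a) with Section 3 gives the main result.

**Theorem 14 (The Deterministic Noise Threshold).** *Consider any of the three classes under Assumption 1, and let $A=n\min\{\kappa,n\}$.*

*(a) A deterministic algorithm solves the class with a number of evaluations polynomial in $n$, $\kappa$ and $D/\epsilon$ if*

$$\epsilon_g\le\frac s8\qquad\text{or}\qquad \epsilon_f\le\frac{c\,\epsilon}{A\log n}.$$

*(b) If $n\ge256\log(N+2)$, no deterministic algorithm solves the class with $N$ evaluations when*

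$$\epsilon_g\ge28s\qquad\text{and}\qquad \epsilon_f\ge\frac{C\epsilon\log^2(N+2)}{A}.$$

*Proof.* Part (a) follows from Theorems 6 and 11(a). Part (b) follows from Theorem 13(a), since $A(m)\ge A(n)/\log^2(N+2)$. ∎

**Corollary 15 (Exponential Separation).** *Consider $\mathcal F_1$ with $D=1280\epsilon$, $\epsilon_g=\infty$ and $\epsilon_f=c\,\epsilon/\sqrt n$, where $c$ is as in Theorem 11(b). A randomized algorithm succeeds with probability at least $0.9$ using $O(n)$ evaluations. Every deterministic algorithm needs $e^{\Omega(\sqrt n)}$ evaluations, even if $f$ is known to be strongly convex with condition number at most $256$.*

*Proof.* The first claim is Theorem 11(b). For the second, Theorem 13(a) applies whenever $n/\log(N+2)$ exceeds a sufficiently large multiple of $\sqrt n$. Its instances for $\mathcal F_1$ are $(L/256)$-strongly convex. ∎

*Remark.* For $\mathcal F_1$, the dependence on $N$ in Theorem 13(a) is also sharp. Split the coordinates into $\lceil n/k\rceil$ blocks of size at most $k$. In each block, take central differences along a $\frac12$-net of the unit sphere with at most $5^k$ points. Each difference has error at most $\eta=\sqrt{2L\epsilon_f}$. Any vector consistent with them to within $\eta$ lies within $4\eta$ of that block of the gradient.

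In the proof of Theorem 11(a), this replaces $n$ by $16\lceil n/k\rceil$ at the cost of a factor $5^k$ in evaluations. Suppose that $D/\epsilon$ is fixed, $\epsilon_g=\infty$ and $C\epsilon(\log n)/n\le\epsilon_f\le c\,\epsilon$. Then the optimal deterministic number of evaluations is $\exp(\Theta(n\epsilon_f/\epsilon))$.

## 5 Final Remarks

We have determined, up to logarithmic factors, how accurately a deterministic algorithm can optimize in the presence of bounded noise. Unless the gradient oracle is accurate enough to solve the problem alone, function noise is amplified by the factor $n\min\{\kappa,n\}$. Randomization reduces this factor to its square root.

For smooth problems, the best deterministic gradient accuracy is of order $\min\{\epsilon_g,\sqrt{nL\epsilon_f}\}$. Consider the method of Sun and Nocedal [1] with finite difference gradients and model Hessians of norm $O(L)$. By Theorem 13, its worst-case accuracy is within a factor $O(\sqrt{\log N})$ of that of every deterministic derivative-free method using $N$ evaluations. On the other hand, a random rotation of the difference stencil, together with a longer interval, gains a factor $n^{1/4}$ with no additional evaluations.

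The results concern the worst case. The constants in Section 3 are large, and we have not tested the algorithms numerically. We leave open whether the exponent $2+\delta$ in Theorem 9 can be lowered to $2$ in polynomial time, and whether the $\tilde O(n^5)$ evaluations in Theorem 6 can be reduced. Our hard instances have Lipschitz gradients but need not have Lipschitz Hessians, so the deterministic threshold under higher smoothness also remains to be found.
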